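\documentclass[a4paper,12pt]{amsproc}

\usepackage{amssymb,amsmath}
\usepackage{cite}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bff}{\mathbf{f}}
\DeclareMathOperator{\var}{var}

\begin{document}

\title[L\^e--Yomdin singularities and Zariski pairs]{The embedded topology of L\^e--Yomdin singularities and Zariski pairs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how much of a plane curve $C=\{f=0\}$ of degree $d$ is remembered by the topology of the surface singularities $f+z^{d+m}$, $m\geq1$. The vanishing cycles of $C$ span a sublattice of the Seifert lattice of the Fermat singularity of degree $d$. For curves with simple singularities, the position of this sublattice carries exactly the same information as the Seifert forms of the surface singularities. For irreducible curves with double points, it carries exactly the same information as their embedded topological types. Consequently, every Zariski pair of sextics with simple singularities produces Zariski pairs of surface singularities. For a large class of curves with nodes and cusps we reduce the criterion to the Alexander module, and we find Zariski pairs whose surface singularities are topologically equivalent precisely when $3$ divides $m$.
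\end{abstract}

\maketitle

\section{Introduction}

Let $f_0$ and $f_1$ be reduced homogeneous polynomials of degree $d$ in $x,y,z$, and assume that the curves $C_0,C_1\subseteq\PP^2$ which they define are transverse to the line $z=0$. For every $m\geq1$, the polynomials
\[
g_{j,m}:=f_j+z^{d+m}\qquad(j=0,1)
\]
have an isolated singularity at $\mathbf 0\in\C^3$, called a \emph{L\^e--Yomdin} singularity, or a \emph{superisolated} one if $m=1$ (see \cite{I,Luengo}). If $C_0$ and $C_1$ have the same combinatorics, then the surface germs $V(g_{0,m})$ and $V(g_{1,m})$ are homeomorphic and have the same monodromy zeta-function (see \cite{A2}). Yau \cite{Yau} conjectured that these two data determine the embedded topology of a surface singularity. Artal Bartolo \cite{A1} refuted the conjecture by showing that the Jordan form of the monodromy of a superisolated singularity detects the Alexander polynomial of its tangent cone. Following \cite{EIO}, we call a counterexample to Yau's conjecture a \emph{Zariski pair of surface singularities}.

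Many Zariski pairs of curves\footnote{That is, curves with the same combinatorics for which $(\PP^2,C_0)$ and $(\PP^2,C_1)$ are not homeomorphic.} have equal Alexander polynomials. Whether such pairs give Zariski pairs of surface singularities is asked in \cite[\S3]{ALM} and again in \cite{A2}. For curves with Newton non-degenerate singularities, Eyral and Oka \cite{EO} proved that the two germs cannot be joined by a $\mu^*$-constant path. Eyral, Ishikawa and Oka \cite{EIO} obtained a weighted analogue, and expressed the expectation that the embedded topologies always differ. Their results concern deformations and do not supply an invariant of the embedded topology.

In this paper, we identify the relevant invariant. Smoothing a curve $C$ turns its affine cone into a singularity equivalent to $x^d+y^d+z^d$, and the vanishing cycles of the singular points of $C$ span a sublattice $L$ of the Seifert lattice $U$ of this singularity. We call the position of $L$ in $U$ the \emph{homological type} of $C$. Our main result (Theorems \ref{mt1} and \ref{mt2}) is the following.

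\medskip
\emph{Two curves with simple singularities have the same homological type if and only if $g_{0,m}$ and $g_{1,m}$ have isometric Seifert forms for all $m$. If the curves are irreducible and have only double points, this happens if and only if $g_{0,m}$ and $g_{1,m}$ have the same oriented embedded topology for all $m$.}
\medskip

\noindent In both statements, it is enough to test a single exponent $m$ which is \emph{admissible} in the sense of Definition \ref{def-adm}. There are always infinitely many admissible exponents, and $m=1$ is one of them under mild conditions, for instance when $\pi_1(\PP^2\setminus C_0)$ is finite cyclic.

We then make the criterion explicit in two ranges. For sextics with simple singularities, irreducible or not, and for admissible $m$, the embedded topology of the surface singularity determines the curve up to equisingular deformation and complex conjugation (Theorem \ref{mt3}). So the expectation of \cite{EIO} holds there in the strongest possible form. For irreducible curves of large degree with nodes and cusps, we show, under hypotheses on the genus and on torsion, that the homological type amounts to the relations among the cusps in the integral Alexander module (Theorem \ref{mt4}). If moreover $3\nmid d$, we decide the question for every exponent $m$ (Theorem \ref{mt5}). The answer turns out to depend on $m$: there are Zariski pairs of curves which give a Zariski pair of surface singularities if and only if $3\nmid m$ (Corollary \ref{cor-ex}).

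The proofs rest on three results. The first describes the Seifert form of $f+z^{d+m}$ in terms of $L\subseteq U$ (Propositions \ref{prop-geom} and \ref{prop-alg}). It is in the spirit of Gabrielov's polar method \cite{Gab} and of Siersma's decomposition of the Milnor fibre \cite{Sie}; see also the method of Escario reported in \cite{A2}. The second, which is the main new point, is a rigidity property. The $d$th power of the monodromy defines a positive definite lattice, and the vanishing cycles of $C$ can be read off from its short vectors (Lemma \ref{lem-roots}). The third turns isometries into homeomorphisms by means of theorems of Boyer \cite{Boyer} and of Orson and Powell \cite{OP} (Lemma \ref{lem-real}). Isotopy criteria for fibred knots in $\mathbb S^5$ in terms of Seifert forms go back to Saeki \cite{Sa2}. For the applications we add Degtyarev's classification of sextics \cite{Deg}, from which the term ``homological type'' is borrowed, and the classical techniques of Eichler transformations \cite{Bass} and strong approximation.

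We do not treat non-simple singularities. For reducible curves and for curves with triple points, our general criterion is an equivalence only at the level of Seifert forms.

\section{Setting and preliminary observations}

Throughout, $d\geq4$ and homology has integer coefficients.

\subsection{Seifert forms and embedded topology}\label{sect-seif}
Let $g$ be a germ with an isolated critical point at $\mathbf0\in\C^3$. Let $M$ be its Milnor fibre, $K=\partial M$ its link, and $t$ the monodromy of $H:=H_2(M)$. The variation $\var\colon H_2(M,K)\to H$ is an isomorphism, and the \emph{Seifert form} is $(x,y):=x\cdot\var^{-1}y$. It is unimodular and satisfies
\begin{equation}\label{eq-seif}
(x,y)=-(y,tx),\qquad x\cdot y=(x,(t-1)y)=-(x,y)-(y,x).
\end{equation}
Hence $t$ is an isometry of the Seifert form, and isometries commute with the monodromies. The map $\partial\circ\var^{-1}$ identifies $H/(t-1)H$ with $H_1(K)$. If $g$ is deformed, then the Seifert lattice of each critical point of the deformed function embeds isometrically in $H$. For these facts, see \cite[Part I]{AGV}.

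We say that $g_0$ and $g_1$ are \emph{equivalent} if there is a homeomorphism of germs $(\C^3,V(g_0))\to(\C^3,V(g_1))$ which preserves both orientations. Equivalent germs have equivalent links \cite{Sa1}, and hence isometric Seifert forms. Orientations cause no real restriction. In multiplicity at least $4$ the link is neither a lens space nor a torus bundle, so every homeomorphism of links preserves orientation \cite{Neu}. Thus the two pairs of germs are homeomorphic if and only if $g_0$ is equivalent to $g_1$ or to its complex conjugate.

\subsection{Vanishing cycles and the Alexander module}\label{sect-curve}
Let $C=\{f=0\}$ be a reduced curve of degree $d$ transverse to $z=0$. Use the affine coordinates $(v,w)=(x/z,y/z)$ and put $\phi(v,w):=f(v,w,1)$. Let $\Sigma$ be a small non-zero level of $\phi$ inside a large ball. It is a surface with $d$ boundary circles, and it contains the Milnor fibre $\Sigma_p$ of each singular point $p$ of $C$. Put
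\[
L_p:=H_1(\Sigma_p),\qquad L:=\bigoplus_pL_p,\qquad \mu:=\operatorname{rk}L.
\]
We endow $L$ with the orthogonal sum of the local Seifert forms, normalized so that $(a,a)=1$ for a vanishing cycle.\footnote{This leaves a universal choice between a form and its transpose, which is fixed in the proof of Proposition \ref{prop-geom}.} The isometry $h$ of $L$ defined by $(a,b)=(b,ha)$ is the sum of the local monodromies, or its inverse. If $p$ is a simple singularity, then $(a,b)+(b,a)$ makes $L_p$ the positive definite root lattice of the same name, and $-h$ is a Coxeter element.

Let $F$ be the Milnor fibre of $f$, which is the $d$-fold cyclic covering of $\PP^2\setminus C$. Up to isotopy, $\Sigma$ is a fibre of $z\colon F\to\C$. We put
\[
A:=H_1(F),\qquad L':=\ker(L\to A).
\]
If $C$ is irreducible and $\pi:=\pi_1(\PP^2\setminus C)$, then $A=\pi'/\pi''$ is the \emph{Alexander module}. In this case $\pi/\pi'$ is cyclic, so $\pi'=[\pi,\pi']$, and the deck transformation has no coinvariants on $A$.

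\section{The homological type of a plane curve}

In this section, we introduce our invariant and relate it to Seifert forms. The singularities of $C$ may be arbitrary here.

\subsection{The embedding of $L$}\label{sect-emb}
Let $m\geq0$ and $e:=d+m$. Put $g:=f+\eta z^e$, where $\eta=1$ if $m\geq1$, while $\eta$ is small and non-zero if $m=0$. We realize the Milnor fibre as
\[
M=\{g=\delta,\ |z|\leq r,\ \|(x,y)\|\leq r_1\},\qquad 0<\delta\ll r\ll r_1.
\]
The fibre of $z\colon M\to\C$ over $z\neq0$ is the level $\phi=(\delta-\eta z^e)/z^d$. Let $z_k$, $k\in\Z/e$, be the roots of $\eta z^e=\delta$ in anticlockwise order, and let $\gamma_k$ be the radial segment from $z_k$ to the circle $|z|=r$. For $|z|\geq|z_0|$ the level is small, and it vanishes only at the points $z_k$. We identify $\Sigma$ with the fibre over the outer end of $\gamma_0$. A cycle $a\in L_p$, transported along $\gamma_0$, collapses to the point $p$ of the fibre over $z_0$. It sweeps out a \emph{thimble} $T(a)\in H_2(M,K)$ with boundary $a$. Put $\iota(a):=\var T(a)$.

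When $m=0$, we write $U$ and $s$ in place of $H$ and $t$. Then $g$ is homogeneous, so $s^d=1$, and $U$ is isometric to the Seifert lattice of $x^d+y^d+z^d$.

\begin{definition}
The \emph{homological type} of $C$ is the lattice $U$, with its Seifert form and the unordered family of sublattices $\iota(L_p)$, considered up to isometry.
\end{definition}

Varying the line $z=0$, the number $\eta$ and the root $z_0$ continuously, we see that the homological type depends only on $C$.

\subsection{Main results of this section}

\begin{proposition}\label{prop-geom}
For every $m\geq0$, the map $\iota$ is an isometric embedding. Identifying $L$ with its image, we have
\begin{equation}\label{eq-gram}
(a,t^kb)=0\qquad\text{for }a,b\in L\text{ and }2\leq k\leq e-1.
\end{equation}
For $m\geq1$, put $V:=t^{-1}L+\dots+t^{-m}L$. Then the lattice $\{x\in H\,;\,(x,V)=0\}$ contains $L$, and together with the $L_p$ it represents the homological type of $C$.
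\end{proposition}

We may therefore write $L\subseteq U\subseteq H$. Note that $U$ is not stable under $t$. By \eqref{eq-seif} and \eqref{eq-gram}, the Gram matrix of $V$ is block triangular and depends only on $L$. Hence
\begin{equation}\label{eq-dec}
H=U\oplus t^{-1}L\oplus\dots\oplus t^{-m}L.
\end{equation}
For $x\in U$, we have $(x,t^{-k}a)=0$ for $1\leq k\leq m$, while $(t^{-k}a,x)=-(x,t^{1-k}a)$ equals $-(x,a)$ for $k=1$ and vanishes for $2\leq k\leq m$. So \emph{an isomorphism of homological types extends to an isometry of the lattices $H$, for every $m$.}

To go in the other direction, we introduce the module
\[
N:=L[t^{\pm1}]/(t^e-h^m)=L\oplus tL\oplus\dots\oplus t^{e-1}L.
\]
We give it the form $\langle\ ,\ \rangle$ which is the orthogonal sum of the forms of these $e$ copies of $L$. The operators $t$, $h$ and $u:=th^{-1}$ are commuting isometries of $N$, and $u^m=t^{-d}$. Let $\pi_p$ be the projection onto the summand generated by $L_p$. Finally, put $R:=\Z[s]/(s^d-1)$.

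\begin{proposition}\label{prop-alg}
Let $m\geq1$.
\begin{enumerate}
\item The inclusion $L\subseteq H$ extends to a $t$-linear map $J\colon N\to H$. Its adjoint, defined by $\langle J^*x,n\rangle=(x,Jn)$, satisfies $J^*J=1-u$.
\item The operator $\tau:=1-JJ^*$ satisfies $\tau^m=t^{-d}$, and each $\tau_p:=1-J\pi_pJ^*$ is an isometry of $H$.
\item The map $U\to L\otimes R$ given by $x\mapsto\sum_{k=0}^{d-1}s^kx_k$, where $(x_k,a)=(x,s^ka)$ for all $a\in L$, has image $L'+(1-sh^{-1})(L\otimes R)$ and cokernel $L/L'=A$. On $A$, both $h$ and $s$ act as the deck transformation.
\item The image $N'$ of $J^*$ is $L'+(1-u)N$, and $N/N'=L/L'$.
\end{enumerate}
\end{proposition}

Propositions \ref{prop-geom} and \ref{prop-alg} are proved in section \ref{proof-props}.

\section{Zariski pairs of L\^e--Yomdin singularities}

From now on, $C_0$ and $C_1$ are reduced curves of degree $d$ with simple singularities. Objects attached to $C_j$ carry the index $j$.

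\subsection{Admissible exponents}
Let $n$ be the least common multiple of the orders of $h$ on $L_0$ and on $L_1$. For $a\in L_0$, let $\bar a$ be the orthogonal projection of $a$ to $\ker(h^d-1)\otimes\Q$.

\begin{definition}\label{def-adm}
An exponent $m\geq1$ is \emph{admissible} if it is prime to $dn$, and if the vectors $\bar a$ with $a\in L_0'$ and $4(\bar a,\bar a)<(d+m)^2$ span the projection of $L_0'\otimes\Q$.
\end{definition}

\begin{remark}\label{rem-adm}
All sufficiently large $m$ prime to $dn$ are admissible. Moreover, \emph{all} $m$ prime to $dn$, and in particular $m=1$, are admissible in the following two cases.
\begin{enumerate}
\item[(a)] $A_0$ is annihilated by a positive integer $k\leq d/2$. Indeed, $L_0'$ then contains $k$ times every root.
\item[(b)] $C_0$ is irreducible, and no eigenvalue of $h$ on $L_0$ other than $1$ is a $d$th root of unity. Indeed, then $L_0=L_0'+(h-1)L_0$, so $L_0$ and $L_0'$ have the same projection.
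\end{enumerate}
\end{remark}

\subsection{Statements of the results}

\begin{theorem}\label{mt1}
The following conditions are equivalent:
\begin{enumerate}
\item $C_0$ and $C_1$ have the same homological type;
\item $g_{0,m}$ and $g_{1,m}$ have isometric Seifert forms for every $m\geq1$;
\item $g_{0,m}$ and $g_{1,m}$ have isometric Seifert forms for one admissible $m$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{mt2}
Assume that $C_0$ and $C_1$ are irreducible and have only double points, that is, singularities of type $A_k$. Then the conditions of Theorem \ref{mt1} are also equivalent to each of the following:
\begin{enumerate}
\item[(4)] $g_{0,m}$ and $g_{1,m}$ are equivalent for every $m\geq1$;
\item[(5)] $g_{0,m}$ and $g_{1,m}$ are equivalent for one admissible $m$.
\end{enumerate}
\end{theorem}

These theorems are proved in sections \ref{proof-mt1} and \ref{proof-mt2}. Our first application, proved in section \ref{proof-mt3}, concerns the lowest degree in which Zariski pairs exist.

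\begin{theorem}\label{mt3}
Let $C_0$ and $C_1$ be sextics with simple singularities, and let $m$ be admissible. Then $(\C^3,V(g_{0,m}))$ and $(\C^3,V(g_{1,m}))$ are homeomorphic if and only if $C_0$ is joined by an equisingular deformation to $C_1$ or to its complex conjugate. In particular, if $C_0,C_1$ form a Zariski pair, then $g_{0,m},g_{1,m}$ form a Zariski pair of surface singularities.
\end{theorem}

By Remark \ref{rem-adm}, this applies with $m=1$ whenever one of the two sextics has group $\Z/6$, as in the Alexander-equivalent pair of \cite{EO2}.

Next, let $C$ be irreducible, with $\nu$ nodes, $\kappa$ cusps and no other singularities. The nodes contribute nothing to $A$, since $h=1$ on them and $h-1$ is invertible on $A$. For a cusp, $L_p=\Z[\zeta]$, where $h=\zeta$ is a primitive sixth root of unity, and the isometries of $L_p$ are the powers of $\zeta$. Thus $A=\Z[\zeta]^\kappa/\Lambda$, and we call $\Lambda$ the module of \emph{cusp relations}. Two such modules are \emph{equivalent} if they differ by a permutation of the coordinates and by multiplication of the coordinates by powers of $\zeta$.

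Note that $\zeta^d-1$ annihilates $A$. So $\Lambda$ carries no information if $d\equiv\pm1\pmod6$. It amounts to a linear code over $\mathbb F_3$ if $d\equiv\pm2$, and to a linear code over $\mathbb F_4$ if $d\equiv3$.

\begin{theorem}\label{mt4}
Let $C_0$ and $C_1$ be irreducible curves of degree $d\geq63$ and geometric genus at least $2$, each with $\nu$ nodes and $\kappa$ cusps as its only singularities. If $6\mid d$, assume that the torsion subgroup of $A_0$ has order prime to $d$. Then $C_0$ and $C_1$ have the same homological type if and only if their cusp relations are equivalent.
\end{theorem}

When $6\nmid d$, Remark \ref{rem-adm} shows that this is also the exact condition for the two superisolated singularities to be equivalent. When $3\nmid d$, we can handle every exponent.

\begin{theorem}\label{mt5}
Let $C_0$ and $C_1$ be as in Theorem \ref{mt4}, with $3\nmid d$, and let $m\geq1$. Then $g_{0,m}$ and $g_{1,m}$ are equivalent if and only if $3\mid m$ or the cusp relations of $C_0$ and $C_1$ are equivalent.
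\end{theorem}

\begin{corollary}\label{cor-ex}
There are Zariski pairs of irreducible cuspidal curves, with trivial Alexander polynomials, such that $g_{0,m}$ and $g_{1,m}$ form a Zariski pair of surface singularities if and only if $3\nmid m$.
\end{corollary}

In particular, the coprimality condition in Definition \ref{def-adm} cannot simply be dropped. These three results are proved in sections \ref{proof-mt4} and \ref{proof-mt5}.

\section{Proofs of Propositions \ref{prop-geom} and \ref{prop-alg}}\label{proof-props}

\subsection{Proof of Proposition \ref{prop-geom}}\label{sect-geom}
Let $a\in L_p$. As $\delta$ makes one turn around $0$, the root $z_0$ moves to $z_1$ and drags the thimble $T(a)$ along, while its boundary stays fixed. So $\iota(a)$ is represented by a cycle lying over the path formed by $\gamma_0$, $\gamma_1$ and the boundary arc between them. The coordinates $(v,w)$ of the points of this cycle stay in the Milnor ball of $p$. Likewise, $t^kT(b)$ is represented by a thimble over $\gamma_k$. Since $(\iota a,t^k\iota b)=\iota a\cdot t^kT(b)$, we obtain \eqref{eq-gram}. We also see that different singular points give orthogonal classes.

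For $a,b\in L_p$, deform the above path to the circular arc from $z_0$ to $z_1$. Then $\iota(a)$ meets $T(b)$ only at the point $p$ of the fibre over $z_0$. Near this point, $(v,w)$ are coordinates on $M$, and the two chains are cones over $a$ and $b$ placed in different pages of the local Milnor fibration. Their intersection number is the corresponding linking number. Up to a universal sign, this is the local Seifert form or its transpose, and we fix our convention accordingly. The sign is $+$, because for a node $\iota(a)$ is a vanishing sphere.

Now let $m\geq1$. Replace $z^e$ by $P(z):=z^d(z-\rho)^m$, where $\rho^e\notin\mathbb R$ and $|\rho|\ll r$. The critical values of $f+P$ near $\mathbf 0$ are those of $P$, namely $0$ and a non-zero real multiple of $\rho^e$. So $P^{-1}(\mathbb R_{>0})$ consists of $e$ disjoint arcs, going to infinity in the directions $2\pi k/e$. Of these arcs, $d$ start at $0$ and $m$ start at $\rho$. By planarity, the latter are consecutive. After multiplying $\rho$ by an $e$th root of unity, we may assume that they correspond to $k=-1,\dots,-m$.

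Let $|\rho|$ grow from $0$ until $\delta^{1/e}\ll|\rho|\ll r$, keeping $\arg\rho$ fixed. The manifold $M=\{f+P=\delta\}$ stays smooth. The segment $\gamma_k$ becomes the part $P\geq\delta$ of the $k$th arc. Along this part the level $(\delta-P)/z^d$ remains small, so the thimbles deform continuously.

Choose $r'$ with $\delta^{1/e}\ll r'\ll|\rho|$. Then $M':=M\cap\{|z|\leq r'\}$ is the Milnor fibre of $f+P$ at $\mathbf0$. Deforming $P$ to its lowest term identifies it with the Milnor fibre of $f+\eta z^d$, where $\eta=(-\rho)^m$. Thus $U=H_2(M')$ embeds isometrically in $H$. The paths $\gamma_{-1},\dots,\gamma_{-m}$ avoid the disc $|z|\leq r'$, so $(U,V)=0$. There are exactly $m$ singular fibres outside this disc, so $\operatorname{rk}H=\operatorname{rk}U+m\mu$. Both $U$ and $V$ are unimodular, and $\operatorname{rk}V=m\mu$. Hence $U=\{x\,;\,(x,V)=0\}$.

By \eqref{eq-seif} and \eqref{eq-gram}, this lattice contains $\iota(L)$. Finally, $T(a)$ restricts to the corresponding thimble $T'(a)$ of $M'$, and $(x,\iota a)=x\cdot T'(a)$ for all $x\in U$. So $\iota(a)$ is the variation of $T'(a)$ in $M'$, as required. \qed

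\subsection{Proof of Proposition \ref{prop-alg}}\label{sect-alg}
For $x\in H$ and $k\in\Z$, define the \emph{coordinate} $x_k\in L$ by $(x_k,a)=(x,t^ka)$ for all $a\in L$. Then $(tx)_k=x_{k-1}$, and $U$ is given by $x_{-1}=\dots=x_{-m}=0$. By \eqref{eq-seif} and \eqref{eq-gram}, for $a\in L$ we have
\begin{equation}\label{eq-coord}
a_0=a,\qquad a_1=-h^{-1}a,\qquad a_k=0\ \text{ for all other }k\in[2-e,e-1].
\end{equation}
Put $\omega(a):=\sum_{k=1}^mt^{-k}h^ka\in V$. In the range $1-m\leq k\leq d-1$, the only non-zero coordinate of $\omega(a)$ is $\omega(a)_0=-a$. We claim that
\begin{equation}\label{eq-st}
s^{-1}x=t^{-1}\big(x+\omega(x_0)\big)\qquad(x\in U).
\end{equation}
Indeed, the coordinates of the right-hand side $y$ show that $y\in U$. Moreover, for $x'\in U$ we have $(y,x')=-(x',ty)=-(x',x)=(s^{-1}x,x')$.

By induction, it follows that
\[
s^{-k}x=t^{-k}\Big(x+\sum_{i=0}^{k-1}t^i\omega(x_i)\Big)\quad(0\leq k\leq d),\qquad (s^{-k}x)_0=x_k\quad(0\leq k<d).
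\]
The second equality shows that $x_0,\dots,x_{d-1}$ are the elements which appear in (3). Since $s^d=1$, the first one gives
\begin{equation}\label{eq-td}
t^dx=x+\sum_{i=0}^{d-1}t^i\omega(x_i)\qquad(x\in U).
\end{equation}

(1) For $x=a\in L$, formula \eqref{eq-td} reads $t^da=a+\omega(a)-t\omega(h^{-1}a)=t^{-m}h^ma$. So $J$ is well defined. Its adjoint is $J^*x=\sum t^kx_k$, where the sum runs over any $e$ consecutive indices. Thus \eqref{eq-coord} gives $J^*J=1-u$.

(2) From $J^*J=1-u$, we get $\tau J=Ju$ and
\[
\tau^{-m}=1+J(u^{-1}+\dots+u^{-m})J^*.
\]
Hence $\tau^{-m}=t^d$ on $U$ by \eqref{eq-td}. The same equality holds on $J(N)$, because $u^{-m}=t^d$. By \eqref{eq-dec}, it holds on $H$.

Now put $x':=\pi_pJ^*x$ and $y':=\pi_pJ^*y$. Then $(x,Jy')=\langle x',y'\rangle$ and $(Jx',Jy')=\langle(1-u)x',y'\rangle$, while $(Jx',y)=-\langle y',tx'\rangle=-\langle ux',y'\rangle$. These three relations give $(\tau_px,\tau_py)=(x,y)$.

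(3) Take $m=0$ in section \ref{sect-emb}. The part of the Milnor fibre over the disc $|z|\leq|z_0|/2$ is a copy of $F$. Up to homotopy, the whole fibre $M'$ is obtained from it by attaching, for each of the $d$ roots $z_k$, the cones over the surfaces $\Sigma_p$. This yields an $s$-equivariant exact sequence
\[
U\to H_2(M',F)=L\otimes R\to A\to0.
\]
The component of $x\in U$ at $z_k$ is determined by the numbers $x\cdot s^kT(a)$, which are again local linking numbers. So this component equals $x_k$ up to a fixed factor $\pm h^i$. By \eqref{eq-coord}, the image of $U$ contains $(1-sh^{-1})(L\otimes R)$. It is therefore stable under $h$, and the factor is irrelevant. The assertion follows, since $(L\otimes R)/(1-sh^{-1})=L/(h^d-1)L$.

(4) We have $N'=J^*U+(1-u)N$ and $N/(1-u)N=L/(h^d-1)L$. For $x\in U$, the class of $J^*x$ in this quotient is $\sum_{k=0}^{d-1}h^kx_k$. So (4) follows from (3). \qed

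\section{Proof of Theorem \ref{mt1}}\label{proof-mt1}

We have seen that (1) implies (2), and (2) clearly implies (3). For the remaining implication we use the following lemma. Since the singularities are simple, $B(x,y):=\langle x,y\rangle+\langle y,x\rangle$ makes $N$ a positive definite root lattice. Its irreducible components are the lattices $u^kL_p$.

\begin{lemma}\label{lem-roots}
Let $\beta\colon N_0'\to N_1'$ be an isometry which commutes with $t$ and $u$. Then there is an isometry $\gamma\colon N_0\to N_1$ which commutes with $t$ and $u$ and agrees with $\beta$ on $(1-u)N_0$. Moreover, $\beta a=\gamma a$ for every $a\in L_0'$ such that $4(\bar a,\bar a)<e^2$.
\end{lemma}

\begin{proof}
Let $a$ be a root of $N_0$, and put $y:=\beta(1-u)a$. Then $B(y,y)=4$ and $B(y,uy)=-2$. Decompose $y$ according to $N_1=\bigoplus_{k\in\Z/e}u^kL_1$. The first equality allows at most two non-zero components. The second one forces two adjacent non-zero components $b\in u^kL_1$ and $b'\in u^{k+1}L_1$. These must be roots, and they satisfy $B(b',ub)=-2$. So $b'=-ub$ and $y=(1-u)b$. The root $b$ is uniquely determined, and we put $\gamma(a):=b$. This defines a bijection between the sets of roots, which commutes with $t$ and $u$.

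For two roots $a$ and $a'$, consider the sequences $c_k:=\langle a,u^ka'\rangle$ and $c_k':=\langle\gamma a,u^k\gamma a'\rangle$. We have
\[
2c_k-c_{k-1}-c_{k+1}=\langle(1-u)a,u^k(1-u)a'\rangle.
\]
So the two sequences have the same second differences. As they are bounded, they differ by a constant. Each is supported on a single residue class modulo $e$, so the constant is $0$. Thus $\gamma$ preserves the products of roots, and it extends to the required isometry.

Now let $a\in L_0'$, and put $y:=\beta a-\gamma a\in N_1$. Then $(1-u)y=0$. If $y\neq0$, then all its $e$ components are non-zero, so that $\langle y,y\rangle\geq e$. On the other hand, let $\Pi$ be the orthogonal projection onto the $u$-invariants. We have $\Pi a=\frac1e\sum_{k=0}^{e-1}u^k\bar a$ and $y=\beta\Pi a-\gamma\Pi a$. Hence $\langle y,y\rangle\leq4\langle\Pi a,\Pi a\rangle=4(\bar a,\bar a)/e$. This proves the last assertion.
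\end{proof}

Let $m$ be admissible, and let $\alpha\colon H_0\to H_1$ be an isometry. On $N_j$ we have $u^{en}=1$. Since $\tau J=Ju$ and $\tau-1=-JJ^*$, the operator $\tau$ is annihilated by $(X^{en}-1)^2$. As $m$ is prime to $en$, the element $X$ of $\Q[X]/(X^{en}-1)^2$ is a polynomial in $X^m$. By Proposition \ref{prop-alg}(2), it follows that $\tau$ is a polynomial in $t^{-d}$, the same for both curves. Therefore
\[
\alpha J_0J_0^*=J_1J_1^*\alpha.
\]

We have $\langle J^*x,J^*y\rangle=(x,JJ^*y)$, and the form on $N$ is positive definite. So there is a well-defined isometry $\beta\colon N_0'\to N_1'$ such that $\beta J_0^*=J_1^*\alpha$. It commutes with $t$, and also with $u$, because $J^*\tau=uJ^*$. Let $\gamma$ be given by Lemma \ref{lem-roots}. We have $N_0'=L_0'+(1-u)N_0$, and $a-\bar a\in(1-u)N_0\otimes\Q$ for every $a\in L_0$. Admissibility thus implies that $\beta=\gamma$ on $N_0'$. Taking adjoints in $\gamma J_0^*=J_1^*\alpha$, we find
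\[
\alpha J_0=J_1\gamma.
\]

The isometry $\gamma$ permutes the irreducible components of the root lattices. So $\gamma(L_p)=u^{k_p}L_{p'}$ for some integers $k_p$ and some bijection $p\mapsto p'$ between the singular points. Now $\tau_{p'}J=Ju$ on the summand of $N_1$ generated by $L_{p'}$, and $\tau_{p'}J=J$ on the other summands. After composing $\alpha$ with the isometries $\tau_{p'}^{-k_p}$, we may therefore assume that $\alpha(L_p)=L_{p'}$ for all $p$. Then $\alpha(V_0)=V_1$, and hence $\alpha(U_0)=U_1$. The homological types coincide. \qed

\section{Proof of Theorem \ref{mt2}}\label{proof-mt2}

Clearly, (4) implies (5), and (5) implies (3). It remains to show that (1) implies (4). In this section, the curves are irreducible and have only double points. In particular, the complement $\Sigma^\circ$ of the $\Sigma_p$ in $\Sigma$ is connected. So $L$ is a direct summand of $H_1(\bar\Sigma)$, where $\bar\Sigma$ is the closed surface obtained by capping off $\Sigma$.

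\subsection{The link}
For every $m\geq0$, the argument of $z$ defines an open book on $K$ with page $\Sigma$. Its monodromy is the $m$th power of the geometric monodromy of $\phi$, which is supported in the $\Sigma_p$, composed with one Dehn twist along each boundary circle of $\Sigma$. (These twists come from the passage from $(x,y)$ to $(x/z,y/z)$.)

Taking $m=0$, we see that $E:=U/(s-1)U$ is the quotient of $H_1(\Sigma)$ in which the $d$ boundary circles are identified to one class $o$. This class has order $d$, and $E/\langle o\rangle=H_1(\bar\Sigma)$. An element $a\in L\subseteq U$ has the same class in $E$ as the cycle $a$.

The unique spin structure of $M$ restricts to a spin structure on $\Sigma$, which is independent of $m$. It is encoded by a quadratic form $q\colon H_1(\Sigma)\to\Z/2$. On the Milnor fibre of a curve singularity lying in a ball of $M$, this form is $(c,c)$ modulo $2$. In particular, $q(a)\equiv(a,a)$ for $a\in L$.

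\begin{lemma}\label{lem-E}
Up to a universal sign, $x\bullet y:=\sum_{k=0}^{d-1}(x,s^ky)$ is the intersection form of $\Sigma$ on $E$. The form $q$ descends to $E$, and for even $d$ it is given by
\begin{equation}\label{eq-q}
q(x)\equiv\sum_{k=1}^{d/2}(x,s^kx)\pmod2.
\end{equation}
\end{lemma}

\begin{proof}
Deform $f+\eta z^d$ to $x^d+y^d+z^d$ through smooth curves transverse to $z=0$. This preserves all the data. For the Fermat polynomial, $\Sigma$ is the Milnor fibre of $x^d+y^d$, and the construction of section \ref{sect-emb} applies to every class $c\in H_1(\Sigma)$. It gives an isometric embedding $\iota\colon H_1(\Sigma)\to U$ which satisfies \eqref{eq-gram} and lifts the projection to $E$. Hence $\iota c\bullet\iota c'=(c,c')-(c',c)$, which proves the first assertion.

We have $q(c)\equiv(c,c)$, and $(c,c)=d-1$ for a boundary circle. So $q$ descends to $E$ when $d$ is odd. For even $d$, the right-hand side of \eqref{eq-q} is, by \eqref{eq-seif}, an $s$-invariant quadratic form whose polarization is the alternating form $\bullet$. Hence it descends to $E$. Its value at $\iota c$ is $(c,c)$ modulo $2$.
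\end{proof}

\begin{lemma}\label{lem-page}
For $m\geq1$, the inclusion $U\subseteq H$ induces a surjection $E\to H/(t-1)H=H_1(K)$. It sends the class of a cycle in $\Sigma$ to the class of the same cycle.
\end{lemma}

\begin{proof}
Since $A$ has no coinvariants, Proposition \ref{prop-alg}(3) shows that every $a\in L$ has the form $\sum_{k=0}^{d-1}y_k$ with $y\in U$. Then $x:=\sum_ks^{-k}y$ is $s$-invariant and $x_0=a$. So \eqref{eq-st} gives $\omega(a)=(t-1)x$. Thus $\omega(L)\subseteq(t-1)H$, and \eqref{eq-st} shows that $(s-1)U\subseteq(t-1)H$. Surjectivity follows from \eqref{eq-dec}.

We use the notation of section \ref{sect-geom}. Let $c$ be a cycle in the page of $\partial M'$ which lies over $\gamma_0$. It bounds a relative cycle $T'$ in $M'$, which we prolong along $\gamma_0$ to a relative cycle $T$ in $M$. Let $y'\in U$ and $y\in H$ be the variations of $T'$ and $T$. We must show that $y-y'\in(t-1)H$.

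We have $(U,y-y')=0$, so $y-y'\in V$. For $2\leq k\leq m$ and $a\in L$, the cycle $t^{-k}a$ lies over $\gamma_{-k}$, $\gamma_{1-k}$ and the boundary arc between them. It is therefore disjoint from $T$, and $(t^{-k}a,y-y')=0$. In other words, the coordinates of $y-y'$ of indices $-1,\dots,1-m$ vanish. By \eqref{eq-coord}, an element of $V$ with this property lies in $\omega(L)$.
\end{proof}

\subsection{From isometries to homeomorphisms}
We use two theorems on smooth, compact, simply connected, spin $4$-manifolds with connected non-empty boundary.
\begin{enumerate}
\item[(B)] Let $\psi\colon\partial M_0\to\partial M_1$ be a homeomorphism which preserves the orientations and the spin structures. Let $\alpha$ be an isometry of the intersection forms which induces $\psi_*$ on their cokernels $H_1(\partial M_j)$, and hence, by duality, on their kernels. Then $\psi$ extends to a homeomorphism $M_0\to M_1$ inducing $\alpha$ (see \cite[Theorem 0.7 and Proposition 0.8]{Boyer}).
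\item[(OP)] Two homeomorphisms of $M$ which fix $\partial M$ and have the same variation $H_2(M,\partial M)\to H_2(M)$ are isotopic relative to $\partial M$ (see \cite[Theorem A]{OP}).
\end{enumerate}

\begin{lemma}\label{lem-real}
Let $\theta\colon E_0\to E_1$ be an isomorphism which preserves $\bullet$, $o$ and $q$, and which restricts to isometries $L_p\to L_{p'}$ for a bijection $p\mapsto p'$. Let $\alpha\colon H_0\to H_1$ be an isometry such that the induced map $H_1(K_0)\to H_1(K_1)$ is also induced by $\theta$. Then $g_{0,m}$ and $g_{1,m}$ are equivalent.
\end{lemma}

\begin{proof}
An isometry of the Seifert form of $v^2+w^{k+1}$ is an automorphism of the root system $A_k$ which commutes with a Coxeter element. Up to sign, it is a power of that element. It is thus induced by a symmetry $(v,w)\mapsto(\pm v,\xi w)$ with $\xi^{k+1}=1$. So $\theta|_{L_p}$ is induced by a diffeomorphism $\Sigma_p\to\Sigma_{p'}$ which conjugates the geometric monodromies. The surfaces $\Sigma_j^\circ$ are connected and of the same type, so these maps extend to an orientation-preserving diffeomorphism $\psi\colon\Sigma_0\to\Sigma_1$.

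We now modify $\psi$ inside $\Sigma_0^\circ$ so that it induces $\theta$. The automorphism $\psi_*^{-1}\theta$ is symplectic and fixes $L_0$. The orthogonal complement of $L_0$ in $H_1(\bar\Sigma_0)$ has a basis $(c_i)$ formed by standard handle curves of $\Sigma_0^\circ$ and by one boundary circle of each $\Sigma_p$ having two. The pointwise stabilizer of $L_0$ in the symplectic group is generated by the transvections along the classes $c_i$ and $c_i+c_k$. These are induced by Dehn twists in $\Sigma_0^\circ$. So we may assume that $\psi_*^{-1}\theta$ is the identity on $H_1(\bar\Sigma_0)$. It then has the form $x\mapsto x+(x\bullet c)\,o$ for a loop $c$ in $\Sigma_0^\circ$. This map is realized by pushing a boundary circle of $\Sigma_0$ along $c^{\pm1}$.

The resulting $\psi$ conjugates the monodromies of the open books, and so it gives a diffeomorphism $K_0\to K_1$. A spin structure on an open book is determined by its restriction to a page, and $\theta$ preserves $q$. Hence this diffeomorphism preserves the spin structures. By Lemma \ref{lem-page} and (B), it extends to a homeomorphism $M_0\to M_1$ inducing $\alpha$. As $\alpha$ preserves the Seifert forms, this homeomorphism intertwines the variations of the two geometric monodromies. By (OP), it conjugates these monodromies up to isotopy relative to the boundary. Therefore the two Milnor open books, and in particular the oriented pairs $(\mathbb S^5,K_j)$, are homeomorphic. We conclude by taking cones.
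\end{proof}

\subsection{End of the proof}\label{sect-end}
Let $\alpha\colon U_0\to U_1$ be an isomorphism of homological types. We shall correct it so that it preserves $o$ and $q$. Identify each $U_j$, together with $o$ and $q$, with the Fermat lattice $U$.

Put $\mathcal N:=1+s+\dots+s^{d-1}$ and $\bar R:=R/(\mathcal N)$. By \cite{Pham}, we have $U=\bar R\otimes\bar R\otimes\bar R$, with $s$ acting diagonally. The $R$-module $\bar R\otimes\bar R$ has generators $b_k=1\otimes s^k$ and relations $\sum b_k=\sum s^{-k}b_k=0$. Eliminating $b_0$ leaves one relation, which is $s^{-1}-1$ times a basis element. So $\bar R\otimes\bar R\simeq\Z\oplus R^{d-2}$, and
\begin{equation}\label{eq-pham}
U\simeq\bar R\oplus R^{(d-1)(d-2)}.
\end{equation}

In particular, $U/\mathcal NU$ is free over $\bar R$. Let $D=\sum D_ks^k\in R$ be a lift of the determinant of $\alpha$ on this module, chosen so that $c:=|D(1)|\leq d/2$. Reducing modulo $s-1$, we get the determinant of $\alpha$ on $E/dE$. Since $\alpha$ is symplectic on $H_1(\bar\Sigma)$, this gives
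\begin{equation}\label{eq-o}
\alpha(o)=D(1)\,o.
\end{equation}
On each eigenspace of $s$ for an eigenvalue $\xi\neq1$, the map $\alpha$ preserves a non-degenerate hermitian form. So $|D(\xi)|=1$, and Parseval's identity yields
\[
c^2+d-1=d\sum D_k^2\geq dc.
\]
Hence $c\leq1$, that is, $\alpha(o)=\pm o$. Replacing $\alpha$ by $-\alpha$ if necessary, we get $\alpha(o)=o$.

If $d$ is even, then $\alpha$ preserves $q$ by \eqref{eq-q}. Suppose that $d$ is odd. The forms $q$ and $q\circ\alpha$ on $H_1(\bar\Sigma;\Z/2)$ agree on $L_0$. So $q(\alpha x)\equiv q(x)+x\bullet y$ for some $y\in U$ with $y\bullet L_0=0$. They also have the same Arf invariant, so $q(y)=0$. The map $\sigma(x):=x+(x\bullet y)\,\mathcal Ny$ is an isometry of $U$, because $(x,\mathcal Ny)=x\bullet y=-(\mathcal Ny,x)$. It fixes $L_0$ and $o$. As $d$ is odd, we have $q\circ\sigma=q\circ\alpha$. We replace $\alpha$ by $\alpha\sigma^{-1}$.

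Finally, extend $\alpha$ to $H_0\to H_1$ by \eqref{eq-dec}, and apply Lemma \ref{lem-real}. \qed

\section{Proof of Theorem \ref{mt3}}\label{proof-mt3}

An equisingular deformation of $C$ gives a $\mu^*$-constant deformation of its L\^e--Yomdin singularities, which is topologically trivial by \cite{Tei}. Conversely, suppose that the pairs of germs are homeomorphic. By section \ref{sect-seif} and Theorem \ref{mt1}, after conjugating $C_1$ if necessary, the curves have the same homological type.

For a sextic $C=\{f=0\}$, let $X$ be the double plane branched along $f+\eta z^6=0$. It is a $K3$ surface. Let $\ell\in H_2(X)$ be the pull-back of the class of a line. Let $S_p\subseteq H_2(X)$ be the vanishing lattice of the double point over $p$, and put $S:=\bigoplus S_p$. We claim that the homological type of $C$ determines the triple $(H_2(X),\ell,S)$.

The complement $X^\circ$ of the ramification curve is the quotient of the Milnor fibre $M'=\{f+\eta z^6=1\}$ by the free action of $\langle s^2\rangle\simeq\Z/3$. As $M'$ is simply connected and $H_2(\Z/3)=0$, the map $U\to H_2(X^\circ)$ is onto. The image of $H_2(X^\circ)$ in $H_2(X)$ is $\ell^\perp$. We thus obtain a surjection $\varpi\colon U\to\ell^\perp$ with
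\[
\varpi x\cdot\varpi y=x\cdot(1+s^2+s^4)y.
\]
So $\ell^\perp$ is the quotient of $U$ by the radical of this form. The cycles $a\in L_p$ lie over the Milnor ball of $p$, and hence $\varpi(L_p)\subseteq S_p$. By \eqref{eq-seif} and \eqref{eq-gram}, we have $\varpi a\cdot\varpi b=-(a,b)-(b,a)$. Thus $\varpi(L_p)$ and $S_p$ are root lattices of the same type, and they coincide. Finally, the discriminant group of $\ell^\perp$ has order $2$, so every isometry between the lattices $\ell^\perp$ extends to an isometry of the $K3$ lattices preserving $\ell$. This proves the claim.

By simultaneous resolution, the same triple is attached to the minimal resolution of the double plane branched along $C$. Using the Weyl group of $S$, we may assume that the isometry between the triples of $C_0$ and $C_1$ preserves the set of classes of exceptional curves. By \cite[Theorem 3.4.2]{Deg}, these data, together with an orientation of the positive $2$-planes orthogonal to $\ell$ and $S$, determine the sextic up to equisingular deformation. Complex conjugation keeps the data and reverses the orientation. The theorem follows. \qed

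\section{Proof of Theorem \ref{mt4}}\label{proof-mt4}

By Proposition \ref{prop-alg}(3), an isomorphism of homological types takes $L_0'$ to $L_1'$. So the condition is necessary. For the converse, we prove an extension theorem of Witt type over $R$.

\subsection{Hermitian forms}
Give $R$ the involution $\bar s=s^{-1}$, and put $\varepsilon:=-s$. The form
\[
\lambda(x,y):=\sum_{k=0}^{d-1}(x,s^ky)\,s^k
\]
on $U$ is non-singular and linear in $x$, and it satisfies $\lambda(y,x)=\varepsilon\overline{\lambda(x,y)}$. The coefficients of $s^k$ and $s^{1-k}$ in $\lambda(x,x)$ are opposite. So $\lambda(x,x)$ can always be written as $c+\varepsilon\bar c$.

Identify $U_0$ and $U_1$ with the Fermat lattice $U$. Identify $L_0$ with $L_1$ by local isometries which match the cusp relations, and put $Q:=L\otimes R$. We get two $R$-linear maps $\iota_0,\iota_1\colon Q\to U$. By \eqref{eq-gram}, both satisfy
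\begin{equation}\label{eq-Q}
\lambda(\iota_ja,\iota_jb)=(a,b)-s(b,a)\qquad(a,b\in L).
\end{equation}
By Proposition \ref{prop-alg}(3), their adjoints $U\to Q^*$ have the same image, with cokernel $A$. Let $P_j$ be the orthogonal complement of $\iota_j(Q)$. We are looking for an isometry $\alpha$ of $U$ such that $\alpha\iota_0=\iota_1$.

A reduced curve of even degree $d\geq6$ with only nodes and cusps satisfies $9\nu+16\kappa\leq d(5d-6)$ (see \cite{Hir}). Adding a line when $d$ is odd, we get $9\nu+16\kappa\leq5d(d-1)$ in all cases. Since $\mu=\nu+2\kappa$ and $d\geq63$, this implies
\begin{equation}\label{eq-num}
\begin{gathered}
\mu+\kappa\leq d^2-3d,\qquad \kappa<\tfrac{13}{36}d^2-\tfrac32d+2,\\
\mu<\tfrac12(d-1)(d-2)+\tfrac5{36}d^2.
\end{gathered}
\end{equation}

By the \emph{class} of an isometry, we mean the collection of its determinants on the eigenspaces of $s$, together with its spinor norm on the $(-1)$-eigenspace. The class is multiplicative, and it is trivial for unipotent isometries.

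A \emph{hyperbolic plane} $\HH$ has a basis $\be,\bff$ of isotropic vectors with $\lambda(\bff,\be)=1$. If $i$ is an isotropic vector, $v\perp i$ and $\lambda(v,v)=c+\varepsilon\bar c$, then the \emph{Eichler transformation}
\[
\mathcal E_{i,v,c}(x):=x+\lambda(x,i)\,v-\bar\varepsilon\big(\lambda(x,v)+c\,\lambda(x,i)\big)\,i
\]
is a unipotent isometry.

\subsection{The local problem}
Let $\ell$ be a prime. The ring $R\otimes\Z_\ell$ is a product of rings $O$ stable under the involution, each of which is either local or a product of two local rings exchanged by the involution. Fix such a factor $O$, and denote extension of scalars by the index $O$. In a suitable basis $(a_i)$ of $Q_O$, the common image of the adjoints is $\bigoplus\varphi_iO$, and we are in one of the following cases.
\begin{enumerate}
\item[(i)] $A_O=0$, and all $\varphi_i=1$. This is always so if $s-1$ is not a unit of $O$.
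\item[(ii)] $\ell\nmid d$. Then $O$ is a product of discrete valuation rings, and each $\varphi_i$ is either zero or a non-zero-divisor.
\item[(iii)] $\ell\mid d$ and $A_O\neq0$. By hypothesis, $A_O$ is then free over $O/(\Phi)$, where $\Phi:=s^2-s+1$, and each $\varphi_i$ is $1$ or $\Phi$.
\end{enumerate}
We discard the indices with $\varphi_i=0$, for which $\iota_ja_i=0$. Let $k\leq\mu$ be the number of the remaining ones. For $j=0,1$, there are vectors $x_1,\dots,x_k\in U_O$, depending on $j$, such that
\[
\iota_ja_i=\bar\varphi_ix_i\quad\text{and the map}\quad U_O\to O^k,\ x\mapsto(\lambda(x,x_i))_i\quad\text{is onto.}
\]
In case (i) this is clear. Otherwise $s-1$ is a unit, and $U_O$ is free by \eqref{eq-pham}. So the adjoint of $\iota_j$ lifts along $O^k\to\bigoplus\varphi_iO$, and the lift is onto by Nakayama's lemma. Note also that if $s-1$ is a unit, then $\xi:=(1-s)^{-1}$ satisfies $\xi+\bar\xi=1$.

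\begin{lemma}\label{lem-hyp}
The module $P_{j,O}$ contains a hyperbolic plane.
\end{lemma}

\begin{proof}
It suffices to find $x,y\in P_{j,O}$ with $\lambda(y,x)=1$ and $\lambda(x,x)=c+\varepsilon\bar c$, where $c$ lies in the radical of $O$. Indeed, write $\lambda(y,y)=c'+\varepsilon\bar c'$. By iteration, we can solve $b=-c-b\bar bc'$ in the radical. Then $x+by$ is isotropic, and together with $y$ it spans a hyperbolic plane.

Suppose that $s-1$ is a unit, and work modulo the radical. The space $U_O$ has rank $d^2-3d+3$. By \eqref{eq-Q}, the form on $Q$ has rank at least $\nu+\kappa=\mu-\kappa$, and so does the form on the span of the $x_i$. The orthogonal complement of the $x_i$ is a direct summand of $U_O$ contained in $P_{j,O}$. On it, the form has rank at least
\[
(d^2-3d+3)-2\mu+(\mu-\kappa)\geq3,
\]
by \eqref{eq-num}. So it contains a hyperbolic pair modulo the radical. We lift this pair and take $c=\xi\lambda(x,x)$.

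Suppose now that $s-1$ is not a unit. We are in case (i), so the reduction of $P_{j,O}$ is the orthogonal complement of $L$ in $E/\ell E$ with respect to $\bullet$. As $\Sigma^\circ$ has genus at least $2$, it carries classes $x,y$ with $y\bullet x=1$ and $q(x)=0$. Lift them to $P_{j,O}$, and rescale $y$. If $\ell$ is odd, take $c=\lambda(x,x)/2$. If $\ell=2$ and $d$ is odd, then $O=\Z_2$ and $\lambda(x,x)=0$. If $\ell=2$ and $d$ is even, take $c=\sum_{i=1}^{d/2}(x,s^ix)s^i$, which lies in the radical by \eqref{eq-q}.
\end{proof}

\begin{lemma}\label{lem-local}
There is an isometry of $U_O$, of trivial class, which takes $\iota_0$ to $\iota_1$.
\end{lemma}

\begin{proof}
We first solve the problem in $U_O\perp\HH^k$. Fix $j$, and write $\lambda(x_i,x_l)=\sigma_{il}+\varepsilon\bar\sigma_{li}$. Choose $y_i\in U_O$ with $\lambda(x_l,y_i)=\delta_{il}$. The product of the Eichler transformations attached to the pairs $(\bff_i,-\bar\varepsilon y_i)$ sends each $x_i$ to $x_i+\bff_i$. The formulas
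\[
\be_i\mapsto\be_i,\qquad \bff_i\mapsto\bff_i+x_i-\bar\varepsilon\sum_l\sigma_{il}\be_l,\qquad x\mapsto x-\bar\varepsilon\sum_l\lambda(x,x_l)\be_l
\]
(where $x\in U_O$) define a unipotent isometry, whose inverse sends $x_i+\bff_i$ to $\bff_i+\bar\varepsilon\sum_l\sigma_{il}\be_l$. It is therefore enough to choose the matrices $\sigma$ for $j=0,1$ so that their difference $Y$ satisfies $\bar\varphi_iY_{il}=0$.

The difference $D$ of the two Gram matrices of the $x_i$ satisfies $\bar\varphi_i\varphi_lD_{il}=0$. In cases (i) and (ii), $D=0$ and we take $Y=0$. In case (iii), the ring $O$ is reduced, so $\Phi D_{il}=0$. Moreover $D_{il}=0$ if $\varphi_i=\varphi_l=1$. We take $Y_{il}=0$ if $\varphi_i=1$, $Y_{il}=D_{il}$ if $(\varphi_i,\varphi_l)=(\Phi,1)$, and $Y_{il}=\xi D_{il}$ if $\varphi_i=\varphi_l=\Phi$. Then $D_{il}=Y_{il}+\varepsilon\bar Y_{li}$, as required.

Next we cancel the $k$ planes, one at a time. Let $G$ be an isometry of $X\perp\HH$ taking $\iota_0$ to $\iota_1$, where $X\supseteq U_O$. Let $P$ be the orthogonal complement of $\iota_1(Q)$ in $X$. The hyperbolic pair $x:=G\bff$, $y:=G\be$ lies in $P\perp\HH$. We shall bring it back to $\bff,\be$ by isometries of $\HH$ and by transformations $\mathcal E_{\be,v,c}$ and $\mathcal E_{\bff,v,c}$ with $v\in P$. All of these fix $\iota_1$.

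Since $\lambda(x,y)=1$, we can choose $v\in P$ such that $\lambda(x,v)$ is a unit in each local factor of $O$ in which neither $\lambda(x,\be)$ nor $\lambda(x,\bff)$ is a unit, and is zero in any other factor. After applying $\mathcal E_{\bff,v,c}$, the $\HH$-component of $x$ is unimodular. An isometry of $\HH$ then makes $\lambda(x,\be)$ a unit. If $O$ is local, we exchange the two isotropic lines when necessary. If $O=O_1\times O_1$, the isometry group of $\HH$ is $\mathrm{GL}_2(O_1)$, and the component of $x$ consists of a vector and a covector. Modulo the radical, we need a line which neither contains the vector nor is killed by the covector. Such a line exists, because a projective line has at least three points.

After rescaling, $x=\bff+v+b\be$ with $v\in P$. As $x$ is isotropic, it equals $\mathcal E_{\be,v,-\varepsilon b}(\bff)$. So we may assume that $x=\bff$. Then $y=\be+v'+b'\bff$ equals $\mathcal E_{\bff,\bar\varepsilon v',-b'}(\be)$, and we may also assume that $y=\be$. Now $G$ restricts to $X$.

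We finally obtain an isometry of $U_O$ taking $\iota_0$ to $\iota_1$, whose class is that of some isometry of $\HH$. We compose it with the inverse of the latter, acting on the plane provided by Lemma \ref{lem-hyp}.
\end{proof}

\subsection{The global problem}

\begin{lemma}\label{lem-global}
\begin{enumerate}
\item There is an isometry $G$ of $U\otimes\Q$ such that $G\iota_0=\iota_1$, all of whose determinants are $1$. For even $d$, its spinor norm can be prescribed.
\item For each prime $\ell$, let $G_\ell$ be an isometry of $U\otimes\Q_\ell$ which takes $\iota_0$ to $\iota_1$ and has the same class as $G$. Assume that $G_\ell=G$ for almost all $\ell$. Then there is an isometry $\alpha$ of $U\otimes\Q$, of the same class, such that $\alpha\iota_0=\iota_1$ and $\alpha(U\otimes\Z_\ell)=G_\ell(U\otimes\Z_\ell)$ for all $\ell$.
\end{enumerate}
\end{lemma}

\begin{proof}
Every $d$th root of unity other than $1$ is Galois conjugate to some $\chi=\exp(2\pi ik/d)$ with $d/6\leq k\leq d/2$. We claim that the intersection form, which is proportional to $\lambda$ on the $\chi$-eigenspace, takes both signs on the $\chi$-eigenspace of $P_j$. By \cite{St}, its positive and negative indices on the $\chi$-eigenspace of $U$ are
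\[
\tbinom{k-1}2+\tbinom{d-k-1}2\qquad\text{and}\qquad\tfrac12(d-1)(d-2)+k(d-k).
\]
The second number exceeds $\mu$ by \eqref{eq-num}, so $P_j$ contains a negative vector. By \eqref{eq-Q}, the form on $Q$ is $-(1-\bar\chi)(a,b)-(1-\chi)(b,a)$. For nodes and cusps, it is negative definite if $k>d/6$. If $k=d/6$, it is negative semidefinite with a radical of dimension $\kappa$, and the positive index above is $\frac{13}{36}d^2-\frac32d+2>\kappa$. In both cases, $P_j$ contains a positive vector. For $\chi=-1$, its positive index is $(d-2)(d-4)/4>4$.

(1) The maps $\iota_0$ and $\iota_1$ have the same kernel and induce the same form. So Witt's theorem gives a rational isometry taking one to the other. Its determinants can be corrected by reflections in $P_1\otimes\Q$. Its spinor norm can be prescribed, because the non-degenerate part of the $(-1)$-eigenspace of $P_1\otimes\Q$ is indefinite of dimension at least $5$, hence isotropic.

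(2) Consider the product of the symplectic, spin and special unitary groups of the rational isotypic components of $U$, and let $\mathbf S$ be the pointwise stabilizer of $\iota_0(Q)$ in this product. Modulo its unipotent radical, $\mathbf S$ is the analogous product for the non-degenerate quotient of $P_0\otimes\Q$. This group is simply connected, and by the claim it has no compact $\Q$-simple factor. By strong approximation \cite[Theorem 7.12]{PR}, $\mathbf S(\Q)$ is dense in the group of finite adelic points of $\mathbf S$. The isometries $G^{-1}G_\ell$ have trivial class, so they lift to such an adelic point. We approximate it by $\sigma\in\mathbf S(\Q)$, and take $\alpha:=G\sigma$.
\end{proof}

To conclude, take $G$ of trivial class. At the finitely many primes $\ell$ where $G$ does not preserve $U\otimes\Z_\ell$, let $G_\ell$ be given by Lemma \ref{lem-local}. Then $\alpha(U)=U$, and $\alpha$ is an isomorphism of homological types. \qed

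\section{Proofs of Theorem \ref{mt5} and Corollary \ref{cor-ex}}\label{proof-mt5}

If the cusp relations are equivalent, which is automatic for odd $d$, then the germs are equivalent by Theorems \ref{mt4} and \ref{mt2}. So we assume that $d$ is even, and we distinguish two cases.

\subsection{The case $3\nmid m$}
Let $\alpha\colon H_0\to H_1$ be an isometry. We must show that the cusp relations are equivalent. Let $N_c$ be the summand of $N$ generated by the cusps, and let $J_c$ be the restriction of $J$ to $N_c$. On $N_c$ we have $t^e=h^m=\pm h^{\pm1}$. So $u$ is a Laurent polynomial in $t$, the same for both curves. Moreover $1-u$ is rationally invertible on $N_c$, because $h^d-1$ is. Thus
\[
H\otimes\Q=(J_cN_c\otimes\Q)\oplus(\ker J_c^*\otimes\Q).
\]
By Proposition \ref{prop-alg}(2), each eigenvalue of $t$ on the second summand is a $d$th or an $e$th root of unity. Since $3\nmid dm$, no eigenvalue on the first summand is of this kind. Hence $\alpha$ respects the decomposition, and it intertwines the operators $J_cJ_c^*$.

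As in section \ref{proof-mt1}, we get an isometry $\beta$ between the images of the maps $J_c^*$, which commutes with $t$ and $u$. These images are $\Lambda_j+(1-u)N_c$. The proof of Lemma \ref{lem-roots} applies to them, with $\bar a=0$ for all $a$. So $\beta$ extends to an isometry $\gamma$ between the modules $N_c$, and $\gamma(L_p)=u^{k_p}L_{p'}$. The isometries $u^{-k_p}\gamma\colon L_p\to L_{p'}$ are congruent to $\gamma$ modulo $1-u$. They therefore take $\Lambda_0$ to $\Lambda_1$.

\subsection{The case $3\mid m$}
We must show that the germs are equivalent. Identify $L_0$ with $L_1$ by arbitrary local isometries, and use the notation of section \ref{proof-mt4}. The modules $A_j$ are finite, and they are supported at the maximal ideal $(3,s+1)$, whose factor $O$ is $\Z_3$. So Lemma \ref{lem-global} still applies, and Lemmas \ref{lem-hyp} and \ref{lem-local} apply to all the other factors.

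For $c\in\{1,3\}$, take $G$ with spinor norm $c$, and use $G$ itself on the exceptional factor. For $\ell\neq3$, the isometry $\operatorname{diag}(c,c^{-1})$ of a hyperbolic plane gives the local isometries the required class. We obtain rational isometries $\alpha_c$ with $\alpha_c\iota_0=\iota_1$, with determinants $1$ and spinor norm $c$, such that $U$ and $\alpha_c^{-1}U$ agree at every maximal ideal except $(3,s+1)$.

Extend $\alpha_c$ to $H_0\otimes\Q\to H_1\otimes\Q$ by \eqref{eq-dec}. By \eqref{eq-st}, $s$ and $t$ agree on $U$ modulo $J(N)$. So the lattices $H_0$ and $\alpha_c^{-1}H_1$ agree at every maximal ideal of $\Z[t^{\pm1}]$ except $(3,t+1)$. In particular, $\alpha_c$ induces compatible isomorphisms $\theta\colon E_0\to E_1$ and $H_1(K_0)\to H_1(K_1)$. The map $\theta$ preserves $\bullet$ and $q$ by Lemma \ref{lem-E}. It preserves $o$ by \eqref{eq-o}, which remains valid over $\Z[1/3]$.

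Let $X$ be the generalized $(-1)$-eigenspace of $t$ in $H_0\otimes\Q$. On the $(-1)$-eigenspace of $N\otimes\Q$, the operator $J^*J=1+h^{-1}$ is invertible. So $X$ is the orthogonal sum of the image of this eigenspace and of the $(-1)$-eigenspace of $P_0\otimes\Q$. Hence $t=-1$ on $X$, and the Seifert form on $X$ is symmetric and indefinite, of rank at least $5$.

Since $h^{2m}=1$, every eigenvalue of $t$ has order dividing $d$ or $2e$, and these numbers are prime to $3$. Therefore the components at $(3,t+1)$ of $H_0$ and $\alpha_c^{-1}H_1$ are \emph{unimodular} lattices in $X\otimes\Q_3$. Two such lattices differ by a rotation, and the spinor norms of the stabilizer of one of them are the units (see \cite[92:1 and 92:5]{OM}). Passing from $c=1$ to $c=3$ multiplies the spinor norm of the rotation by $3$. So, for one value of $c$, the two lattices differ by an element of $\operatorname{Spin}(X)(\Q_3)$.

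By strong approximation, we can find $\sigma\in\operatorname{Spin}(X)(\Q)$ close to this element at $3$ and close to the identity at all the other primes. Extend $\sigma$ by the identity on the other generalized eigenspaces. Then $\alpha_c\sigma(H_0)=H_1$. For odd $\ell$, the map $\sigma$ is the identity on the component of $H_0$ at $(\ell,t-1)$. At $2$, we may assume that
\[
(\sigma-1)(H_0\otimes\Z_2)\subseteq2(X\cap H_0)\otimes\Z_2\subseteq(t-1)(H_0\otimes\Z_2).
\]
Thus $\alpha_c\sigma$ induces the same map $H_1(K_0)\to H_1(K_1)$ as $\theta$. Lemma \ref{lem-real} completes the proof. \qed

\subsection{Proof of Corollary \ref{cor-ex}}
Let $k$ be a large integer prime to $3$, and put $d:=4k$. Let $C_0$ be the discriminant curve of a binary cubic form whose four coefficients are general forms of degree $k$ in $x,y,z$. It is irreducible of degree $d$, and its only singularities are $3k^2=3d^2/16$ cusps. The associated triple covering has monodromy group $\mathfrak S_3$, so $A_0\neq0$.

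By a theorem of Shustin \cite{Shu} (see also \cite{GS}), there are irreducible curves of degree $d$ with $d^2/4-O(d)$ cusps whose singular points can be smoothed independently. So, for large $k$, there is such a curve with exactly $3k^2+d$ cusps and no other singularity. Its Alexander module is an $\mathbb F_3$-vector space spanned by the classes of the cusps. The dimension of this space is at most $d$, because the fundamental group is generated by $d$ meridians. Choose $d$ cusps whose classes span it, and let $C_1$ be obtained by smoothing them. The group of $C_1$ is a quotient of the previous group, in which the local groups of the smoothed cusps become abelian. Hence $A_1=0$.

Thus $C_0$ and $C_1$ form a Zariski pair. Their Alexander polynomials are trivial, since the modules $A_j$ are finite. Their genus is at least $2$. The cusp relations of $C_0$ are equivalent neither to those of $C_1$ nor to those of its complex conjugate. The corollary now follows from Theorem \ref{mt5} and section \ref{sect-seif}. \qed

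\end{document}
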